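# Two-step roughening of crystalline tensionless surfaces: proof of an intermediate Edwards-Wilkinson phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equilibrium of a lattice surface with bending rigidity $\kappa$, surface tension $\nu\ge0$, and a periodic potential of strength $V$ and period $a_\perp$. For a two-dimensional substrate, $\nu=0$ and small $V$, we prove that there are at least three phases. The surface is flat up to a temperature of order $a_\perp\sqrt{\kappa V}$, and it fluctuates as a tensionless membrane above a temperature of order $\kappa a_\perp^2$. In between lies a rough phase in which the potential generates a surface tension, so that the structure factor is bounded above and below by multiples of $k^{-2}$. This Edwards-Wilkinson phase is the dual of the hexatic phase of two-dimensional melting. For $V\le\kappa a_\perp^2$ and any $\nu\ge0$, the roughening temperature is of order $\nu a_\perp^2+a_\perp\sqrt{\kappa V}$. For substrate dimensions $d>2$, the surface width is bounded at every temperature and for every $V>0$.

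## I. INTRODUCTION

The phases of a crystal surface are distinguished by the small-$k$ behavior of its structure factor $S(k)$. A flat surface has bounded $S$. A rough surface governed by tension has $S\sim k^{-2}$, which is Edwards-Wilkinson (EW) scaling. A rough surface governed by curvature has $S\sim k^{-4}$. An energy that allows for all three possibilities is

$$
E=\sum_{x\in\mathbb Z^d}\Big\{\frac\nu2|\nabla h_x|^2+\frac\kappa2(\Delta h_x)^2+V\Big[1-\cos\frac{2\pi h_x}{a_\perp}\Big]\Big\}. \tag{1}
$$

Here the heights are real, $\nabla$ is the forward difference, and $\Delta$ is the lattice Laplacian. For $\kappa=0$, Eq. (1) is the sine-Gordon model of roughening [1]. For $\nu=0$ it is the crystalline tensionless surface, or xMBE model, which was introduced in connection with molecular-beam epitaxy [2].

The tensionless case is also a model of melting. Expanding the potential in Fourier modes gives a gas of disclinations with biharmonic interaction and a fugacity set by $V/T$. The limit $V\to\infty$ is Nelson's Laplacian roughening model [3]. Under this duality the flat, EW and tensionless phases correspond to the liquid, the hexatic and the solid of the two-step melting theory [4].

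Whether the EW phase occurs at $\nu=0$ has long been disputed. A variational calculation finds only the flat and tensionless phases [5]. Cuerno and Moro [6] derived renormalization group (RG) equations to order $V^2$ for the continuum version of (1). They concluded that the potential generates a tension, that the whole rough phase in $d=2$ is asymptotically of EW type, and that the surface is always flat for $d>2$. Simulations of Laplacian roughening have been read as showing two transitions, at least for a large enough core energy [7], one first-order transition [8], or one continuous transition with no generated tension [9].

The closest rigorous work is that of Cipriani, Dan and Hazra [10] on the case $V=\infty$. They prove tensionless fluctuations at high temperature in $d=2$, contrary to the prediction of [6]. They also prove that the width is bounded at all temperatures in $d=3,4$. Their results do not address an intermediate phase. Their localization theorem does not extend by comparison to finite $V$, since lowering $V$ increases the fluctuations. To our knowledge, no EW (hexatic) phase has been established for any model of this family with $\nu=0$.

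We prove here that this phase exists. Let $\kappa,V>0$, fix $h=0$ outside a finite set $\Lambda$, and put $\phi=2\pi h/a_\perp$. The Gibbs weight at temperature $T$ is $e^{-H}$, where

$$
H=\frac\sigma2\|\nabla\phi\|^2+\frac1{2\beta}\|\Delta\phi\|^2+z\sum_x(1-\cos\phi_x),\qquad
\sigma=\frac{\nu a_\perp^2}{4\pi^2T},\quad \beta=\frac{4\pi^2T}{\kappa a_\perp^2},\quad z=\frac VT. \tag{2}
$$

Norms and scalar products are those of $\ell^2(\mathbb Z^d)$. For finitely supported $f$ we define

$$
G(f)=\lim_{\Lambda\uparrow\mathbb Z^d}\langle(f\cdot\phi)^2\rangle_\Lambda,\qquad
\|f\|_{-r}^2=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\frac{|\hat f(k)|^2}{\omega(k)^r}, \tag{3}
$$

with $\omega(k)=\sum_i(2-2\cos k_i)$. The limit is monotone (Sec. II A) and may be infinite. Equivalently, $\|f\|_{-1}=\sup_g f\cdot g/\|\nabla g\|$ and $\|f\|_{-2}=\sup_g f\cdot g/\|\Delta g\|$, with $g$ finitely supported. We call $f$ *neutral* if $\sum_xf_x=0$.

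With $K<\infty$ independent of $f$, we say that the surface is

- *flat* if $G(f)\le K\|f\|^2$ for all $f$;
- *EW* if $K^{-1}\|f\|_{-1}^2\le G(f)\le K\|f\|_{-1}^2$ for all neutral $f$;
- *tensionless* if $K^{-1}\|f\|_{-2}^2\le G(f)\le K\|f\|_{-2}^2$ for all $f$.

These are precise forms of $S\le K$, $S\asymp k^{-2}$ and $S\asymp k^{-4}$.

**Theorem.** *There are numerical constants $0<c_*<C_*$ such that, for $d=2$, $\nu=0$ and $0<V\le\kappa a_\perp^2$, the surface is*

*(a) flat if $T\le c_*a_\perp\sqrt{\kappa V}$;*

*(b) EW if $C_*a_\perp\sqrt{\kappa V}\le T\le c_*\kappa a_\perp^2$;*

*(c) tensionless if $T\ge C_*\kappa a_\perp^2$.*

*The interval in (b) has positive length whenever $V<(c_*/C_*)^2\kappa a_\perp^2$. For $d\ge3$, $\sup_\Lambda\langle h_0^2\rangle_\Lambda<\infty$ for all $T,\kappa,V>0$ and $\nu\ge0$.*

Part (b) is the main result. Part (c) follows directly from [10] and is included to complete the picture. The only other substantial input is the Fröhlich-Spencer theorem for the discrete Gaussian model [11,12].

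Section II derives the upper and lower bounds on $G$. Section III turns them into phase diagrams, first for the generalized model (1) and then for $\nu=0$. Section IV contains our conclusions. Two appendices prove the comparison inequalities and a contour estimate.

## II. COARSE-GRAINING ANALYSIS

We pass to block variables by steps that each change $G$ in a known direction. Throughout, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line. Constants $K$ may also depend on $\beta,z,\sigma$, but never on $f$ or the volume. We use the identity

$$
\|\Delta\phi\|^2=\sum_{i,j}\|\nabla_i\nabla_j\phi\|^2, \tag{4}
$$

which follows by Fourier transformation.

### A. Comparison of weights

Let $X$ be a finite-dimensional real vector space, or a lattice in one. For nonnegative functions on $X$, write $P\prec P'$ if

$$
(u,v)\mapsto P'(u+v)\,P(u-v)
$$

is a symmetric positive semidefinite kernel. In the lattice case, $u$ and $v$ run over $\frac12X$ and the functions are extended by zero. We also define

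$$
W_z(t)=\int_0^{2\pi}\frac{d\alpha}{2\pi}\,e^{z\cos\alpha+z\cos(\alpha+t)}=I_0\big(2z\cos(t/2)\big). \tag{5}
$$

**Lemma 1.**

*(a) If $P\prec P'$, and both are continuous with Gaussian decay, then $\langle F^2\rangle_P\le\langle F^2\rangle_{P'}$ for every linear $F$. The relation $\prec$ is preserved by products, by restriction to a lattice, and by composition with linear maps (homomorphisms, in the lattice case).*

*(b) For quadratic forms $A\ge A'$ and for $0\le z'\le z$,*

$$
e^{-A/2}\prec e^{-A'/2},\qquad e^{z\cos t}\prec e^{z'\cos t},\qquad W_z\prec W_z,\qquad W_z\prec1,
$$

$$
e^{z\cos t_1+z\cos t_2}\prec W_{z'}(t_2-t_1). \tag{6}
$$

*(c) If $P$ is as in (a) and $P\prec P$, then restricting $P$ to a subspace, or to a lattice in a subspace, does not increase $\langle F^2\rangle$.*

*(d) For each $\theta>0$ there is $\delta_\theta>0$ such that $e^{-\theta|t|^2}\prec g(t)$ on $\mathbb Z^3$ whenever $\sup|g-1|\le\delta_\theta$.*

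The proof is in Appendix A. Parts (a)-(c) are applications of Ginibre's duplication method and its known extensions [13]; see [14] for integer-valued fields. They show that $\langle(f\cdot\phi)^2\rangle_\Lambda$ increases with $\Lambda$ and $\beta$, and decreases with $z$ and $\sigma$. In particular, $G$ is nondecreasing in $T$.

### B. Strongly pinned block variables

Both of our upper bounds lead to a model of variables $s_y\in\mathbb R^m$, $y\in\mathbb Z^d$, which vanish outside a cube $Q$. Its weight is

$$
\exp\Big(-J\sum_e|D_es|^2\Big)\prod_{y\in Q}w(s_y),\qquad D_es=s_{y+e_i}-M_is_y\quad\text{for }e=(y,y+e_i). \tag{7}
$$

The function $w$ is positive, continuous, even, and periodic under a lattice $\Gamma$. We need two cases:

- **Case I:** $d\ge2$, $m=1$, $M_i=1$ and $\Gamma=2\pi\mathbb Z$.
- **Case II:** $d=2$, $s=(a,p)\in\mathbb R\times\mathbb R^2$, $M_i(a,p)=(a+p_i,p)$ and $\Gamma=2\pi\mathbb Z\times(2\pi\ell\mathbb Z)^2$, with $\ell$ a positive integer.

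**Lemma 2.** *There are $J,\rho,\delta>0$, with $\rho\le1/3$, depending only on $d$, with the following property. If*

$$
w(t)\le\delta\int_{|t'|\le\rho}w(t')\,dt'\qquad\text{whenever }\operatorname{dist}(t,\Gamma)>\rho, \tag{8}
$$

*then $\langle(f\cdot s)^2\rangle\le C\|f\|^2$ under (7), uniformly in $Q$, $w$ and $\ell$.*

Appendix B gives the proof. From now on $J$, $\rho$ and $\delta$ have these values.

### C. Generation of surface tension

Relation (6) converts a potential for the heights into a potential for the slopes. We first show that such a potential pins the slopes, however weak it is. This is a screening estimate of the kind studied in [15].

**Lemma 3.** *There is $\beta_0\in(0,1)$ such that the following holds for $d=2$, $\beta\le\beta_0$, and for $d\ge3$, $\beta>0$. Given $z>0$, there are $z'\in(0,z]$ and $K$ such that, for every finite $\Lambda$, the weight*

$$
e^{-\|\nabla\psi\|^2/2\beta}\prod_{x\in\Lambda,\ x_1\text{ even}}W_{z'}(\psi_x),\qquad\psi\in\mathbb R^\Lambda, \tag{9}
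$$

*satisfies $\langle(f\cdot\psi)^2\rangle\le K\|f\|^2$. For $d=2$ one can take $K=C\max(1,z^{-2/(1-3\beta)})$. The same holds with $e^{z'\cos t}$ in place of $W_{z'}(t)$.*

*Proof.* **Step 1: decoupling the blocks.** Let $\ell\ge4$ be even and $B_y=\ell y+\{0,\dots,\ell-1\}^d$. By Lemma 1(c) we may enlarge $\Lambda$ to $\bigcup_{y\in Q}B_y$. On $B_y$ write $\psi=s_y+\chi_y$, where $s_y$ is the block mean.

The difference $s_{y+e_i}-s_y$ is the average over $x\in B_y$ of $\sum_{j=0}^{\ell-1}\nabla_i\psi_{x+je_i}$. The Cauchy-Schwarz inequality therefore gives

$$
\ell^{d-2}\sum_e(D_es)^2\le\|\nabla\psi\|^2 .
$$

Make each block into a torus by ordering every coordinate cyclically as $0,2,\dots,\ell-2,\ell-1,\ell-3,\dots,1$. Each torus edge spans at most two original edges, and each original edge is used at most twice. The torus Dirichlet form $\|\nabla\chi_y\|_{\rm tor}^2$ is thus at most four times the original form inside $B_y$. If

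$$
\ell^{d-2}\ge4\beta J, \tag{10}
$$

we obtain

$$
\frac1{2\beta}\|\nabla\psi\|^2\ge J\sum_e(D_es)^2+\frac1{16\beta}\sum_y\|\nabla\chi_y\|^2_{\rm tor}. \tag{11}
$$

By Lemma 1 it suffices to treat the model with the smaller quadratic form. In that model the marginal of $s$ is (7), Case I, with

$$
w(s)=\mathbb E\,e^{Y},\qquad Y=\sum_{x\in B_0,\ x_1\text{ even}}\ \sum_{n\ge1}b_n\cos n\big(s+\chi(x)\big).
$$

Here $\chi$ is the zero-mean Gaussian field on the torus with covariance $8\beta(-\Delta_{\rm tor})^{-1}$, and the $b_n$ are the Fourier coefficients of $\ln W_{z'}$.

Expand $\ln I_0(r)=r^2/4+O(r^4)$ in powers of $r^2=2z'^2(1+\cos t)$. For small $z'$ this gives

$$
b_1=\tfrac12z'^2+O(z'^4),\qquad\sum_{n\ge2}n|b_n|\le Cb_1^2\le b_1. \tag{12}
$$

For the weight $e^{z'\cos t}$ we have instead $b_1=z'$ and $b_n=0$ for $n\ge2$, and the rest of the proof is unchanged.

**Step 2: the block potential.** Let $N=\ell^d/2$, $\tau=\mathbb E\chi(x)^2$ and $\lambda=Nb_1e^{-\tau/2}$. By (12),

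$$
|\mathbb EY-\lambda\cos s|\le C\lambda b_1. \tag{13}
$$

We bound the fluctuations of $Y$ by a martingale over scales, a device used for sine-Gordon fields in [16]. Write $\chi=\sum_j\chi^{(j)}$, where $\chi^{(j)}$ contains the modes $k=2\pi q/\ell$ with $q\in(-\ell/2,\ell/2]^d$ and $2^j\le|q|_\infty<2^{j+1}$. These fields are independent and stationary on the torus, and there are at most $\log_2\ell$ of them.

Since $\omega(k)\ge16|q|^2/\ell^2$, the covariance of $\chi^{(j)}$ has operator norm at most $\frac12\beta\ell^24^{-j}$. Its one-point variance satisfies

$$
\tau_j\le\tfrac12\,4^d\beta\,(2^j/\ell)^{d-2}. \tag{14}
$$

Let $Y_j=\mathbb E[Y\mid\chi^{(0)},\dots,\chi^{(j)}]$ and $Y_{-1}=\mathbb EY$. Averaging over the later shells multiplies $b_n$ by $\exp(-\frac12n^2\sum_{i>j}\tau_i)$. As a function of $\chi^{(j)}$, the variable $Y_j$ therefore has squared Lipschitz constant at most

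$$
4Nb_1^2\,e^{-\sum_{i>j}\tau_i}=8\lambda^2\ell^{-d}e^{\tau_0+\dots+\tau_j}.
$$

Gaussian concentration [17] states that $\mathbb Ee^{F-\mathbb EF}\le\exp[\frac12\|\mathrm{Cov}\|\operatorname{Lip}(F)^2]$. We apply it to each increment $Y_j-Y_{j-1}$ in turn, and use Jensen's inequality for the lower bound. The result is

$$
0\le\ln w(s)-\mathbb EY\le\Theta\equiv2\lambda^2\beta\,\ell^{2-d}\sum_j4^{-j}e^{\tau_0+\dots+\tau_j}. \tag{15}
$$

**Step 3: choice of parameters.** Fix $\lambda$ so large that $e^2\rho^{-1}e^{-\lambda[\cos(\rho/2)-\cos\rho]}\le\delta$. Any $w$ with $|\ln w(s)-\lambda\cos s|\le1$ then satisfies (8). For given $\ell$, this value of $\lambda$ requires $b_1=2\lambda\ell^{-d}e^{\tau/2}$.

For $d=2$ we have $\tau_j\le8\beta$. Choose $\beta_0$ so that $e^{8\beta_0}\le2$, $16\lambda^2\beta_0\le1$ and $4\beta_0J\le1$. Then (10) holds and $\Theta\le8\lambda^2\beta\le\frac12$, both for every $\ell$. The required $b_1$ is at most $2\lambda\ell^{-2+6\beta}$.

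For $d\ge3$, Eq. (14) gives $\tau\le C\beta$. For any fixed $\beta$, condition (10) and the bound $\Theta\le\frac12$ therefore hold once $\ell$ is large.

In both cases the required $b_1$ tends to zero as $\ell\to\infty$. Take $\ell$ so large that $b_1\le c\min(1,z^2)$. By continuity this $b_1$ is attained at some small $z'\le z$, and the right side of (13) is at most $\frac12$. Hence (8) holds. In $d=2$ this choice is possible with $\ell^2\le C\max(1,z^{-2/(1-3\beta)})$.

**Step 4: conclusion.** We have $f\cdot\psi=\bar f\cdot s+f\cdot\chi$, where $\bar f_y=\sum_{x\in B_y}f_x$ and $\|\bar f\|^2\le\ell^d\|f\|^2$. By Lemma 2, the first term has mean square at most $C\ell^d\|f\|^2$. Since $W_{z'}\prec1$, the mean square of the second is at most its Gaussian value, which is at most $\frac12\beta\ell^2\|f\|^2$. ∎

**Proposition 1.** *Let $z>0$ and $\sigma\ge0$.*

*(a) If $d=2$ and $\beta\le\beta_0$, or if $d\ge3$, then $G(f)\le K\|f\|_{-1}^2$. In $d=2$, $K\le C\max(1,z^{-2/(1-3\beta)})$.*

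*(b) If $d=2$ and $\sigma\ge1/\beta_0$, or if $d\ge3$ and $\sigma>0$, the surface is flat.*

*Proof.* (a) Enlarge $\Lambda$ to a union of pairs $\{x,x+e_1\}$ with $x_1$ even, and let $\psi=\nabla_1\phi$. By (4), $\|\Delta\phi\|^2\ge\|\nabla\psi\|^2$. Applying (6) to each pair gives

$$
e^{-H}\prec e^{-\|\nabla\psi\|^2/2\beta}\prod_{x\in\Lambda,\ x_1\text{ even}}W_{z'}(\psi_x).
$$

The map $\phi\mapsto\psi$ is injective. Hence the right side is the restriction to a subspace of the weight (9) on $\Lambda\cup(\Lambda-e_1)$. By Lemma 1(c), removing the restriction can only increase variances. (The corresponding relaxation for integer slopes is used in [10].) Lemma 3 and lattice symmetry now give

$$
\langle(f\cdot\nabla_i\phi)^2\rangle_\Lambda\le K\|f\|^2\qquad\text{for all }i,\ f,\ \Lambda. \tag{16}
$$

Let $g$ vanish outside $\Lambda$ and solve $-\Delta g=f$ in $\Lambda$. Then $f\cdot\phi=\sum_i\nabla_ig\cdot\nabla_i\phi$ and $\|\nabla g\|\le\|f\|_{-1}$. By (16), $\langle(f\cdot\phi)^2\rangle_\Lambda\le dK\|f\|_{-1}^2$.

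(b) Use Lemma 1 to drop the bending energy and the cosines at sites with $x_1$ odd, and to lower $z$ to $z'$. Then apply the last statement of Lemma 3 to $\psi=\phi$, with $1/\sigma$ in place of $\beta$. ∎

### D. Pinning of the heights

Without a potential, a two-dimensional tensionless surface wanders by one period over a length of order $\beta^{-1/2}$. The relevant coupling is the potential summed over a block of that size, which is of order $z/\beta$.

**Proposition 2.** *There are numerical constants $\beta_1,C_0>0$ such that, for $d=2$, $\sigma\ge0$, $\beta\le\beta_1$ and $z\ge C_0\beta$, the surface is flat.*

*Proof.* We may take $\sigma=0$. Let $\ell\ge3$ be odd, let $B_y$ be the square of side $\ell$ centered at $\ell y$, and take $\Lambda=\bigcup_{y\in Q}B_y$. Let $R$ be one block or the union of two adjacent blocks. Denote by $\mathcal E_R$ the sum of those terms $(\nabla_i\nabla_j\phi_x)^2$ that involve only sites of $R$. Then

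$$
\min_{A\text{ affine}}\ \max_R|\phi-A|^2\le C\ell^2\mathcal E_R. \tag{17}
$$

To see this, choose a row and a column along each of which the squared second differences sum to at most $\mathcal E_R/\ell$. Take their crossing as the origin. Summing twice shows that, on each of the two lines, $\phi$ is within $C\ell^{3/2}(\mathcal E_R/\ell)^{1/2}$ of an affine function. The remainder $\phi(x_1,x_2)-\phi(x_1,0)-\phi(0,x_2)+\phi(0,0)$ is a signed sum of at most $2\ell^2$ mixed differences. It is therefore bounded by $C\ell\,\mathcal E_R^{1/2}$, which proves (17).

On $B_y$ write

$$
\phi_x=a_y+p_y\cdot(x-\ell y)/\ell+\chi_y(x),
$$

with $\chi_y$ orthogonal to the affine functions, and put $s_y=(a_y,p_y)$. The coefficients $s_y$ are bounded by $C\max_{B_y}|\phi|$. With the matrices of Case II, $D_es$ vanishes when $\phi$ is affine on the two blocks joined by $e$. Thus (17) gives $|D_es|^2\le C\ell^2\mathcal E_R$ for their union $R$. It also gives $\max|\chi_y|^2\le C\ell^2\mathcal E_{B_y}(\chi_y)$. By (4),

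$$
\frac1{2\beta}\|\Delta\phi\|^2\ge\frac c{\beta\ell^2}\sum_e|D_es|^2+\frac1{4\beta}\sum_y\mathcal E_{B_y}(\chi_y). \tag{18}
$$

Suppose that $\beta\ell^2\le\epsilon$, where $\epsilon\le c/J$, and that $z\ge\lambda/\ell^2$. By Lemma 1 we may use the right side of (18) as the energy, lower its first coefficient to $J$, and lower $z$ to $\lambda/\ell^2$. The marginal of $s$ is then (7), Case II, with

$$
w(a,p)=\mathbb E\exp\Big[\frac\lambda{\ell^2}\sum_{x\in B_0}\cos\big(a+p\cdot x/\ell+\chi(x)\big)\Big].
$$

Here $\chi$ is Gaussian with $\mathbb E\chi(x)^2\le C\epsilon$. Setting $\chi=0$ changes the exponent by at most $\lambda$ times the average of $|\chi|$. By Jensen's inequality, if $\lambda^2\epsilon$ is small enough, then

$$
|\ln w-\lambda\Phi|\le1,\qquad\Phi(a,p)=\cos a\;F(p_1)F(p_2),
$$

where

$$
F(t)=\frac1\ell\sum_{|j|<\ell/2}\cos\frac{tj}\ell=\frac{\sin(t/2)}{\ell\sin(t/2\ell)}.
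$$

The quotient shows that $|F|\le\frac12$ for $2\pi\le|t|\le\pi\ell$, and that $F\ge0$ for $|t|\le2\pi$. In the latter range the sum gives $F\le1-ct^2$. Hence, uniformly in $\ell$,

$$
1-|s|^2\le\Phi(s)\le1-c\min\{1,\operatorname{dist}(s,\Gamma)^2\}.
$$

Condition (8) follows if we fix $\lambda$ large and then $\epsilon$ small. Both are numerical constants.

For $\beta\le\beta_1\equiv\epsilon/9$, let $\ell$ be the largest odd integer with $\beta\ell^2\le\epsilon$. Then $\ell^2\ge\epsilon/(3\beta)$, so $z\ge\lambda/\ell^2$ holds if $C_0=3\lambda/\epsilon$. As in Step 4 above, Lemma 2 controls the affine part of $f\cdot\phi$, and the Gaussian bound controls $f\cdot\chi$. We obtain $G(f)\le C\ell^2\|f\|^2$. ∎

### E. Persistence of roughness

For the opposite regime we use the Fröhlich-Spencer theorem [11], in the form of Proposition 8 of [12]. There is $J_0>0$ with the following property. Let $n$ be an integer field that vanishes outside a square $Q$ and has weight $\exp(-\frac12J_0\|\nabla n\|^2)$. If $g$ is finitely supported and the centered square $Q$ is large enough, then

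$$
\langle e^{t\,n\cdot\Delta g}\rangle\ge\exp\big(t^2\|\nabla g\|^2/4J_0\big)\qquad\text{for all real }t.
$$

Let $G_{\rm DG}$ be the analogue of $G$ for this discrete Gaussian model. Expanding at $t=0$ gives

$$
G_{\rm DG}(f)\ge\|f\|_{-1}^2/2J_0 \tag{19}
$$

for $f=\Delta g$. Such $f$ are dense among the neutral ones in the norm $\|\cdot\|_{-1}$, because trigonometric polynomials are dense in $L^2(\omega\,d^2k)$. Lemma 1(c) gives $G_{\rm DG}(f)\le\|f\|_{-1}^2/J_0$, so the seminorm $G_{\rm DG}^{1/2}$ is continuous in that norm. Hence (19) holds for all neutral $f$.

**Proposition 3.** *There is a numerical constant $c_0>0$ such that, for $d=2$, $\sigma\le c_0$ and $z\le c_0\min(1,\beta)$, we have $G(f)\ge K^{-1}\|f\|_{-1}^2$ for all neutral $f$.*

*Proof.* Take a smooth function $\zeta_0$, supported in $(-1,1)$, with $\sum_{j\in\mathbb Z}\zeta_0(t-j)=1$. Put $\zeta(t_1,t_2)=\zeta_0(t_1)\zeta_0(t_2)$. For a positive integer $\ell$, define the interpolation

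$$
(In)_x=\sum_yn_y\,\zeta(x/\ell-y).
$$

For $\Lambda$ large, the fields $\phi=2\pi In$ with $n\in\mathbb Z^Q$ form a lattice in a subspace of $\mathbb R^\Lambda$. By Lemma 1(c), restricting to this lattice can only lower variances.

Since $\zeta$ is smooth and $I$ reproduces constants,

$$
\|\nabla In\|^2\le C\|\nabla n\|^2,\qquad\|\Delta In\|^2\le C\ell^{-2}\|\nabla n\|^2 .
$$

Choose $\ell=\lceil C\beta^{-1/2}\rceil$ with $C$ large, and take $c_0$ small. The quadratic part of $H$, which we write as $A(n)/2$, is then at most $\frac14J_0\|\nabla n\|^2$.

For $x$ in the cell $\ell y+\{0,\dots,\ell-1\}^2$, the quantity $\phi_x-2\pi n_y$ is a linear function of

$$
t_y=(n_{y+e_1}-n_y,\ n_{y+e_2}-n_y,\ n_{y+e_1+e_2}-n_y)\in\mathbb Z^3 .
$$

The restricted weight therefore has the form $e^{-A(n)/2}\prod_yg_0(t_y)$, with $e^{-2z\ell^2}\le g_0\le1$.

Let $\theta=J_0/12$. Since $\ell^2\le C\max(1,1/\beta)$, a small $c_0$ ensures $2z\ell^2\le\delta_\theta$. Lemma 1(d) then gives $e^{-\theta|t|^2}\prec g_0$. Moreover $\sum_y|t_y|^2\le3\|\nabla n\|^2$, so that

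$$
\tfrac12J_0\|\nabla n\|^2-\theta\sum_y|t_y|^2\ge\tfrac12A(n).
$$

Multiplying the corresponding relations, we find

$$
e^{-J_0\|\nabla n\|^2/2}\prec e^{-A(n)/2}\prod_yg_0(t_y).
$$

The transpose $I^{\mathsf T}$ preserves neutrality. Letting $Q$ grow and using (19), we obtain

$$
G(f)\ge4\pi^2G_{\rm DG}(I^{\mathsf T}f)\ge\frac{2\pi^2}{J_0}\,\|I^{\mathsf T}f\|_{-1}^2. \tag{20}
$$

It remains to cover the short wavelengths. Let $\partial_f$ be the derivative in the direction $f$, with $f$ supported in $\Lambda$. Integration by parts gives

$$
\langle(f\cdot\phi)\,\partial_fH\rangle=\|f\|^2,\qquad\langle(\partial_fH)^2\rangle=\langle\partial_f^2H\rangle\le(8\sigma+64/\beta+z)\|f\|^2 .
$$

By the Cauchy-Schwarz inequality,

$$
G(f)\ge\|f\|^2/(8\sigma+64/\beta+z). \tag{21}
$$

Finally, for finitely supported $g$ let $\tilde g_y=g_{\ell y}$. Every value of $\nabla\tilde g$ or of $g-I\tilde g$ is a bounded linear combination of gradients of $g$ within a distance $C\ell$. Thus $\|\nabla\tilde g\|+\|g-I\tilde g\|\le K\|\nabla g\|$. Writing $f\cdot g=I^{\mathsf T}f\cdot\tilde g+f\cdot(g-I\tilde g)$, we conclude that

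$$
\|f\|_{-1}\le K\big(\|I^{\mathsf T}f\|_{-1}+\|f\|\big).
$$

Together with (20) and (21), this proves the proposition. ∎

## III. DISCUSSION OF THE PHASE DIAGRAM

We now return to the physical parameters, in which

$$
\frac z\beta=\frac{\kappa Va_\perp^2}{4\pi^2T^2}. \tag{22}
$$

Since $G$ is monotone in $T$, the temperatures at which the surface is flat form an interval. We call its upper end $T_R$.

### A. Generalized model

#### 1. $d=2$ case

Let $\nu\ge0$ and $0<V\le\kappa a_\perp^2$, so that $V\le a_\perp\sqrt{\kappa V}\le\kappa a_\perp^2$.

If $T\le c\nu a_\perp^2$, the surface is flat by Proposition 1(b). If $T\le ca_\perp\sqrt{\kappa V}$, then $\beta\le\beta_1$ and $z\ge C_0\beta$, and it is flat by Proposition 2.

If instead $T\ge C(\nu a_\perp^2+a_\perp\sqrt{\kappa V})$, then $\sigma$, $z$ and $z/\beta$ are all at most $c_0$, so Proposition 3 applies. The surface is then not flat, because $\|\delta_r-\delta_0\|_{-1}^2=\pi^{-1}\ln|r|+O(1)$. Therefore

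$$
c\big(\nu a_\perp^2+a_\perp\sqrt{\kappa V}\big)\le T_R\le C\big(\nu a_\perp^2+a_\perp\sqrt{\kappa V}\big). \tag{23}
$$

Reference [6] found that bending rigidity raises the sine-Gordon roughening temperature. Lemma 1 proves that $T_R$ is nondecreasing in $\kappa$, and (23) gives its order of magnitude in terms of bare parameters.

When $\nu>0$, the Gaussian bound $G(f)\le\|f\|_{-1}^2/\sigma$ also holds. The surface is then EW at every temperature above the right side of (23).

#### 2. $d>2$ cases

For $\nu>0$ and $V>0$, Proposition 1(b) gives a bounded structure factor at every temperature. Hence $T_R=\infty$, as predicted in [6].

### B. Crystalline tensionless surfaces

#### 1. $d=2$ case

We now prove the Theorem. Part (a) is the case $\nu=0$ of the lower bound in (23).

For part (b), choose $c_*$ small and $C_*$ large. Then $T\le c_*\kappa a_\perp^2$ implies $\beta\le\beta_0<1$. By (22), $T\ge C_*a_\perp\sqrt{\kappa V}$ implies $z\le c_0\beta$. Propositions 1(a) and 3 both apply, and give

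$$
K^{-1}\|f\|_{-1}^2\le G(f)\le K\|f\|_{-1}^2\qquad\text{for all neutral }f. \tag{24}
$$

For part (c) we use Theorem 2.7 of [10]. It concerns an integer field $n$ that vanishes outside $\Lambda=[-L,L]^2$ and has weight $\exp(-\frac12b\|\Delta n\|^2)$. For each $\varepsilon\in(0,1)$ and all sufficiently small $b$, uniformly in $L$ and $f$,

$$
\langle(f\cdot n)^2\rangle\ge\frac{f\cdot(\Delta^2_\Lambda)^{-1}f}{(1+\varepsilon)b},
$$

where $\Delta_\Lambda^2$ is the restriction of the matrix $\Delta^2$ to $\Lambda$. Restricting (2) to $\phi=2\pi n$ gives this model with $b=4\pi^2/\beta$. Setting $z=0$ gives the Gaussian model. For large $\beta$ and any $z$, Lemma 1 therefore yields

$$
\tfrac12\beta\|f\|_{-2}^2\le G(f)\le\beta\|f\|_{-2}^2 .
$$

This completes the proof for $d=2$.

Taking $f=\delta_r-\delta_0$ shows that two simple observables distinguish the three phases in the thermodynamic limit. For the last row, note that this $f$ has $\|f\|_{-2}=\infty$.

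| Phase | Dual phase | $\langle(h_r-h_0)^2\rangle$ at large $r$ | $\langle(\nabla h)^2\rangle$ |
|---|---|---|---|
| flat | liquid | bounded | finite |
| EW | hexatic | $\asymp\ln r$ | finite |
| tensionless | solid | infinite | infinite |

Let $T_S$ be the supremum of the temperatures at which the mean square slope is finite. We have shown that

$$
T_R\asymp a_\perp\sqrt{\kappa V},\qquad T_S\asymp\kappa a_\perp^2,\qquad T_S/T_R\asymp\sqrt{\kappa a_\perp^2/V}. \tag{25}
$$

For a weak potential, heights and slopes thus disorder at different temperatures, and the ratio of the two diverges as $V\to0$.

Proposition 1(a) also bounds the generated tension from below. The fluctuations are at most those of a Gaussian surface with dimensionless tension $c\min(1,z^{2/(1-3\beta)})$. As $\beta\to0$ the exponent tends to 2, which is the order in $V$ at which tension appears in the RG flow of [6].

#### 2. $d>2$ cases

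Proposition 1(a) now holds for all $T,\kappa,V>0$ and $\nu\ge0$. Since $1/\omega$ is integrable for $d\ge3$,

$$
\sup_\Lambda\langle\phi_0^2\rangle_\Lambda\le K\|\delta_0\|_{-1}^2<\infty .
$$

This is the last assertion of the Theorem. In $d=3,4$ the width diverges when $V=\nu=0$, so an arbitrarily weak potential localizes the surface at any temperature. By Lemma 1(c), the localization theorem of [10] for $V=\infty$ is a special case.

## IV. SUMMARY AND CONCLUSIONS

A two-dimensional tensionless surface in a weak periodic potential has an EW phase between its flat and tensionless phases. In the dual language, a lattice gas of disclinations with small fugacity has a hexatic phase, as identified by the structure-factor criterion used in [9].

This delimits the range of validity of the RG picture of [6] for the lattice model. The potential does generate a tension, for every $V>0$, at all temperatures in $d>2$ and for $T\le c_*\kappa a_\perp^2$ in $d=2$. The mechanism is the pinning of slopes expressed by (16). In $d=2$ it fails at high temperature [10], so for small $V$ the EW behavior forms an intermediate phase. The single transition reported in [9] concerns $V=\infty$ and is compatible with our results, but that phase diagram cannot persist at small $V$.

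Our statements concern equilibrium correlations of the lattice model with zero boundary conditions. We have not evaluated the numerical constants, so $T_R$ and $T_S$ are located only up to constant factors. The bounds do not determine the order of the transitions, exclude further phases near them, or decide whether the EW phase survives at $V=\infty$. For $d>2$ and $\nu=0$ we have proved a bounded width, but not a finite correlation length.

## APPENDIX A

We prove Lemma 1. "Positive" will mean symmetric and positive semidefinite. Sums, products and exponentials of positive kernels are positive.

(a) Take independent samples $\phi'=u+v$ from $P'$ and $\phi=u-v$ from $P$. Since $F(\phi')^2-F(\phi)^2=4F(u)F(v)$, the difference $\langle F^2\rangle_{P'}-\langle F^2\rangle_P$ is a positive multiple of

$$
\iint F(u)F(v)\,P'(u+v)P(u-v)\,du\,dv\ge0 .
$$

On a lattice the integrals are sums. The stability properties hold because products and pullbacks of positive kernels are positive, and because the indicator of $u-v\in X$ is a positive kernel.

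(b) For quadratic forms, the kernel is a factor $g(u)g(v)$ times the exponential of the bilinear form $(A-A')(u,v)$. It is therefore positive.

For cosines, let $\alpha$ be any phase and put $\tilde u=u+\alpha/2$, $\tilde v=v+\alpha/2$. Then

$$
z'\cos(u+v+\alpha)+z\cos(u-v)=(z+z')\cos\tilde u\cos\tilde v+(z-z')\sin\tilde u\sin\tilde v .
$$

Hence $e^{z\cos t}\prec e^{z'\cos(t+\alpha)}$. Multiplying this relation for $t_1$ and $t_2$, with the same $\alpha$, and averaging over $\alpha$ gives (6).

The Fourier coefficients of $W_z$ are $I_n(z)^2\ge0$, so $W_z\prec1$. In the product $W_z(u+v)W_z(u-v)$, write the two integration angles as $\xi+\xi'$ and $\xi-\xi'$. The product becomes the average over $\xi$ and $\xi'$ of

$$
\exp\big[2z\cos\xi\cos\xi'+2z\cos(\xi+u)\cos(\xi'+v)\big].
$$

This is a positive kernel in the pairs $(u,\xi)$ and $(v,\xi')$. Its average is thus positive in $u$ and $v$, which proves $W_z\prec W_z$.

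(c) To restrict to a subspace $X_0$, multiply $P$ by $e^{-t\operatorname{dist}(\cdot,X_0)^2}\prec1$ and let $t\to\infty$. To restrict further to a lattice spanning $X_0$, with coordinates $n_j$, multiply by $\prod_je^{t\cos2\pi n_j}\prec1$ and let $t\to\infty$. Part (a) applies for every $t$.

(d) The kernel $g(u+v)e^{-\theta|u-v|^2}$ splits into blocks, one for each coset of $\mathbb Z^3$ in $\frac12\mathbb Z^3$. For $g=1$, each block is a convolution operator with symbol $\sum_te^{-\theta|t|^2+ik\cdot t}$. By Poisson summation this symbol is bounded below by some $m_\theta>0$.

Replacing $1$ by $g$ adds a symmetric matrix whose absolute row sums are at most $\sup|g-1|\sum_te^{-\theta|t|^2}$. The same quantity bounds its operator norm. It therefore suffices to take $\delta_\theta=m_\theta/\sum_te^{-\theta|t|^2}$. ∎

## APPENDIX B

We prove Lemma 2 by combining a bond expansion of Edwards-Sokal type [18] with a Peierls estimate. In both Cases I and II the following facts hold:

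- The matrices $M_i$ commute and map $\Gamma$ onto itself.
- The products $M^v=\prod_iM_i^{v_i}$ satisfy $\|M^v\|\le1+|v|$ for $v\in\mathbb Z^d$.
- Distinct points of $\Gamma$ are at least $2\pi$ apart.

We normalize $w$ so that $\int_{|t|\le\rho}w=1$.

*Bond expansion.* Write $s_y=n_y+\eta_y$, where $n_y$ is the nearest point of $\Gamma$. Ties have measure zero. Call a site *good* if $|\eta_y|\le\rho$, and *bad* otherwise. Sites outside $Q$ are good. Call an edge *regular* if both ends are good and $D_en=0$. On a regular edge $|D_es|\le3\rho$, so

$$
r_e\equiv e^{9J\rho^2-J|D_es|^2}-\mathbf 1_{\{e\text{ regular}\}}\ge0 .
$$

Expanding the product over the edges that meet $Q$ exhibits (7) as the marginal of a measure on pairs $(s,O)$. Here $O$ is a set of such edges, and the weight is

$$
\prod_{y\in Q}w(\eta_y)\prod_{e\in O}r_e\prod_{e\notin O}\mathbf 1_{\{e\text{ regular}\}}. \tag{B1}
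$$

Declare two edges adjacent if they share a vertex or lie on a common unit square. This splits $O$ into clusters $\gamma$. Let $[\gamma]$ be the vertex set of $\gamma$, and let $R(\gamma)$ be the smallest rectangular box containing it.

*Decomposition of the field.* The substitution $n_y=M^yg_y$ turns $D_en$ into $M^{y+e_i}(g_{y+e_i}-g_y)$. So a $\Gamma$-valued function on edges has the form $Dn$ exactly when it satisfies a zero-curl condition on each unit square.

Now $Dn$ vanishes off $O$, and each square has edges in at most one cluster. Hence $\mathbf 1_\gamma Dn=Dn^\gamma$ for some $\Gamma$-valued $n^\gamma$. The exterior of a box is connected for $d\ge2$, so there is a unique finitely supported choice of $n^\gamma$. For the same reason, it vanishes outside $R(\gamma)$ and outside $Q$.

Put $s^\gamma=n^\gamma+\mathbf 1_{[\gamma]}\eta$. The field $s$ is the sum of the pieces $s^\gamma$ and of single-site pieces $\eta_y$ at the remaining sites, all of which are good.

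Reversing the sign of one piece preserves (B1). For a cluster piece it reverses $D_es$ on that cluster and leaves $D_es$ unchanged on the other clusters. In all cases it preserves the regularity of every edge and the value of each $w(\eta_y)$. The cross terms in $\langle(f\cdot s)^2\rangle$ therefore vanish, and

$$
\langle(f\cdot s)^2\rangle\le\rho^2\|f\|^2+\sum_\gamma\big\langle\mathbf 1_{\{\gamma\text{ is a cluster}\}}(f\cdot s^\gamma)^2\big\rangle. \tag{B2}
$$

*Size of a piece.* Let $\gamma$ have $N$ edges, and put $U_\gamma=1+\sum_{e\in\gamma}|D_es|^2$. Consider a connected component of $\gamma$, viewed as an ordinary graph. Its lexicographically largest vertex $y_0$ is good, because the edge $(y_0,y_0+e_1)$ is not in $O$. Choose a spanning tree of the component, rooted at $y_0$.

Following the trees from their roots gives $|\eta_y|=\operatorname{dist}(s_y,\Gamma)\le CN^2U_\gamma^{1/2}$ on $[\gamma]$. The same bound then holds for $|D_en|$ on $\gamma$. The box $R(\gamma)$ has sides at most $CN$, and summing $Dn^\gamma$ along a coordinate line from outside it gives $|n^\gamma_y|\le CN^4U_\gamma^{1/2}$. Therefore

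$$
(f\cdot s^\gamma)^2\le CN^{8+d}\,U_\gamma\sum_{y\in R(\gamma)}|f_y|^2. \tag{B3}
$$

*Peierls estimate.* A configuration with cluster $\gamma$ is determined by two sets of data:

- the inner data $\xi$, consisting of $Dn$ on $\gamma$ and $\eta$ on $[\gamma]$;
- the outer data, consisting of $n-n^\gamma$, of $\eta$ off $[\gamma]$, and of $O\setminus\gamma$.

Its weight (B1) factorizes accordingly. Completing the outer data with arbitrary good values of $\eta$ on $[\gamma]\cap Q$ gives an allowed configuration, and these completions have total weight 1. The sum over outer data is thus at most the partition function. Hence

$$
\big\langle\mathbf 1_{\{\gamma\text{ is a cluster}\}}U_\gamma\big\rangle\le\int d\xi\;U_\gamma\prod_{e\in\gamma}r_e\prod_{y\in[\gamma]\cap Q}w(\eta_y), \tag{B4}
$$

where the integral includes the sum over the possible values of $Dn$.

On each component, subtract $M^{y-y_0}n_{y_0}$ from $s_y$. This leaves $\xi$ unchanged, and parametrizes it by the values of $s$ on $[\gamma]$, with $|s_{y_0}|\le\rho$ at each root.

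For a vertex in $Q$, let $\mu$ be the measure with density $w$ on the good set and density 1 on the bad set. For a vertex outside $Q$, let $\mu$ be counting measure on $\Gamma$. Every unit ball has $\mu$-mass at most $C$. By (8), we may replace $w\,ds$ by $\mu$ in (B4) and gain a factor $\delta$ for each bad vertex. We share this factor among the at most $2d$ edges of $\gamma$ at that vertex.

Suppose that $J\ge1$, $\rho\le\frac13$, $e^{9J\rho^2}\le2$ and $\delta\le1$. Including its share, each edge contributes at most $\varepsilon\, e^{-|D_es|^2}$, where $\varepsilon$ is the largest of three numbers:

- $3(e^{9J\rho^2}-1)$, for a regular edge, on which $|D_es|\le1$;
- $2e^{-(J-1)}$, for an edge with good ends and $D_en\ne0$, on which $|D_es|\ge2\pi-1$;
- $2\delta^{1/(2d)}$, for an edge with a bad end.

We can make $\varepsilon$ as small as we wish by choosing first $J$, and then $\rho$ and $\delta$.

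Half of each Gaussian exponent absorbs $U_\gamma$, since $U_\gamma\prod_{e\in\gamma}e^{-|D_es|^2/2}\le2$. We keep the other half on the tree edges only, and integrate from the leaves to the roots. Each step costs at most $C$, because $\|M_i^{\pm1}\|\le2$ and unit balls have bounded $\mu$-mass. Each root has mass 1. The right side of (B4) is therefore at most $(C\varepsilon)^N$, with $C$ independent of $J$, $\rho$ and $\delta$.

At most $C^N$ clusters with $N$ edges have a given site in $R(\gamma)$. Equations (B2)-(B4) now give

$$
\langle(f\cdot s)^2\rangle\le\Big[\rho^2+C\sum_{N\ge1}N^{8+d}(C\varepsilon)^N\Big]\|f\|^2 .
$$

The series converges for small $\varepsilon$, which proves Lemma 2. ∎
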